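# Thick fluid films under gravity: The susceptibility and the shift of the capillary critical point in mean-field theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a near-critical fluid between two horizontal, strongly adsorbing walls a distance $L$ apart. The description is the Ginzburg–Landau one, with gravity $g$ and van der Waals substrate potentials included. For thick films we derive the total susceptibility at any temperature, with relative error $O(L^{-2})$. At the bulk critical temperature the result is elementary for every substrate strength, and the maximum of the susceptibility decreases as $2^{1/3}(gL)^{-2/3}$. We also prove, uniformly in $L$ and $g$, that the capillary critical point lies below the bulk one by an amount of exact order $g^{1/2}+L^{-2}$. Its chemical potential lies below $gL$ by an amount of exact order $g^{3/4}+L^{-3}$. At fixed gravity the shift therefore saturates, and condensation is controlled by the upper wall. This corrects the thick-film phase diagram proposed earlier. At lower temperatures we obtain the Kelvin equation in the presence of gravity.

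## I. Introduction

Close to its liquid–vapor critical point a fluid is so compressible that its own weight stratifies it. The usual treatment assigns to each height the bulk properties at the local chemical potential [2,3]. This approximation fails in a layer around the height at which the critical chemical potential is reached [4], and it fails near the walls. In a film the walls also produce a transition of their own, capillary condensation, which ends at a shifted critical point [5].

Dantchev, Rudnick and Barmatz [1] studied these effects for helium films with $(+,+)$ boundary conditions, under which both walls favor the liquid. Their results with gravity and van der Waals forces are numerical. Their analytical susceptibility applies when gravity, long-range forces and the bulk field are all absent. Dantchev, Vassilev and Djondjorov [6] later solved the short-range problem for arbitrary bulk field and located its critical point numerically; see also the review [7]. These solutions rest on a first integral, which gravity destroys.

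Rogiers and Indekeu [8] found that capillary criticality persists for $g\neq0$ and identified the relevant scaling variable, $x_g=gL^4$ in mean-field theory. Opposing walls were examined further in [9], and macroscopic density profiles of the Ising lattice gas in [10]. We know of no analytical result for the susceptibility or the critical point of a $(+,+)$ film in gravity.

Let $\tau$ be the reduced temperature and $h$ the excess chemical potential at the lower wall. For large $L$, Ref. [1] places the critical point of the film at

$$
-\tau_{c,L}\sim L^{-2},\qquad h_{c,L}-\tfrac12 gL\sim L^{-3},\tag{1.1}
$$

where we have inserted mean-field exponents. We show that both relations fail when $L\to\infty$ at fixed $g$, and we find the laws that replace them. The maximum of the susceptibility at $T_c$ does occur near $h=gL/2$, but it is unrelated to the critical point.

Section II defines the model. Section III gives the susceptibility of a thick film, and Section IV specializes to $T=T_c$. Section V treats the phase transitions below $T_c$. A discussion follows in Section VI, and the longer proofs are in the appendices.

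## II. The model

With the normalization of Appendix B of [1], the order parameter at height $z\in(0,L)$ obeys

$$
-m''+W'(m)=f(z),\qquad W(m)=\tfrac12\tau m^2+\tfrac12m^4,\tag{2.1}
$$

$$
f=f_0+V,\qquad f_0=h-gz,\qquad V=w\left[z^{-3}+(L-z)^{-3}\right].\tag{2.2}
$$

Here $g\ge0$, and $w\ge0$ measures the van der Waals contrast between substrate and fluid. The fluid–fluid forces enter only through this contrast and the gradient term. We write

$$k=h-gL$$

for the value of $f_0$ at the upper wall, and $y$ for the distance from the wall under consideration. The $(+,+)$ boundary conditions are

$$
m-A/y\to0\quad(y\to0),\qquad 2A^3-2A=w,\quad A\ge1 .\tag{2.3}
$$

At fixed $w$ the problem is invariant under $(m,z,\tau,h,g)\to(sm,z/s,s^2\tau,s^3h,s^4g)$. We use this freely to choose units.

The free energy $\int[\frac12m'^2+W-fm]\,dz$ diverges at the walls. We therefore put $m=m_*+u$, with $m_*=(\pi A/L)/\sin(\pi z/L)$ and $u\in H^1_0(0,L)$, and subtract the contribution of $m_*$:

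$$
F=\int_0^L\left[\tfrac12u'^2+\tfrac12\tau u^2+3m_*^2u^2+2m_*u^3+\tfrac12u^4-\rho u\right]dz .\tag{2.4}
$$

Here $\rho=f+m_*''-W'(m_*)=O(1/y)$. The equilibrium profiles are the global minimizers of $F$. They exist by Hardy's inequality and the bound $3m_*^2u^2+2m_*u^3+\frac12u^4\ge\frac16u^4$.

Let $\mathcal L=-d^2/dz^2+\tau+6m^2$, with Dirichlet conditions. We call $(\tau,h)$ *regular* if the minimizer is unique and the lowest eigenvalue of $\mathcal L$ is positive. Otherwise we call it *singular*: either phases coexist or there is a soft mode. All points with $\tau\ge0$ are regular, by convexity. At regular points the local and total susceptibilities are

$$
\chi_l=\frac{\partial m}{\partial h}=\mathcal L^{-1}1>0,\qquad \chi=\frac1L\int_0^L\chi_l\,dz .\tag{2.5}
$$

For $h\ne0$, let $m_b(h)$ be the global minimizer of $W(m)-hm$, and let $\chi_b=1/W''(m_b)$. Let $m_\infty(y)$ and $\chi_\infty(y)$ be the profile and local susceptibility at a single wall without gravity, that is, for the field $h+wy^{-3}$ on $y>0$. They are constructed in Appendix B. The surface susceptibility is

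$$
\chi_s(h)=\int_0^\infty\left[\chi_\infty(y)-\chi_b(h)\right]dy .\tag{2.6}
$$

## III. Finite-size behavior of the susceptibility in a thick film

The quantity $\Pi=\frac12m'^2-W(m)+fm$ is no longer constant, but Eq. (2.1) gives the force balance $\Pi'=f'm$. Differentiating with respect to $h$, we obtain the exact sum rule

$$
\int_{z_1}^{z_2}(g-V')\chi_l\,dz=\Theta(z_1)-\Theta(z_2),\qquad \Theta=m+m'\chi_l'-m''\chi_l .\tag{3.1}
$$

This is a square-gradient form of the translational identities of [11]. It allows us to pass over the critical layer, or the liquid–vapor interface, without solving for it.

**Theorem 1.** *Fix $w$, $\tau$ and two nonzero fields $h>k$, and let $g=(h-k)/L$. For all large $L$ the point $(\tau,h)$ is regular, and*

$$
L\chi=\frac{m_b(h)-m_b(k)}{g}+\chi_s(h)+\chi_s(k)+O(L^{-1}).\tag{3.2}
$$

The proof is in Appendix B. The first term is the local approximation of [2,3]. For $\tau<0$ and $h>0>k$ it includes the displacement of the interface.

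For $\tau=0$ and $h>0>k$ the film contains a nonlocal layer of width $g^{-1/4}$, in which $\chi_l$ is of order $g^{-1/2}$. One might therefore expect a correction of order $g^{-3/4}$, much larger than the wall terms. Theorem 1 shows that there is none.

When $w=0$, the surface term is elementary at every temperature. With $\kappa_b=(\tau+6m_b^2)^{1/2}$, the standard single-wall profile is

$$
m_\infty=m_b+\frac{\kappa_b^2}{\kappa_b\sinh\kappa_by+2m_b(\cosh\kappa_by-1)},
$$

and $\chi_\infty=\partial_hm_\infty$. One has $\int_\epsilon^\infty(m_\infty-m_b)\,dy=\ln[2/(\epsilon(\kappa_b+2m_b))]+O(\epsilon)$. Differentiation with respect to $h$ gives

$$
\chi_s=-\frac{2(\kappa_b+3m_b)}{\kappa_b^3(\kappa_b+2m_b)}\qquad(w=0).\tag{3.3}
$$

For $\tau>0$ and $h\to0$ this tends to $-2\tau^{-3/2}$. It agrees with the expansion $\chi/L^2\simeq x_t^{-1}-4x_t^{-3/2}$, $x_t=\tau L^2\gg1$, of the elliptic formula in [1].

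## IV. The susceptibility at $T=T_c$

At $\tau=0$ we have $m_b=(h/2)^{1/3}$ and $\chi_b=m_b/3h$. Cube roots are always real.

The surface term can now be found for every $w$. Equation (2.1) gives $\mathcal L(m+ym')=3f+yf'$, and the potential $wy^{-3}$ cancels from the right-hand side. By (A2) and Appendix B, $m_\infty+ym_\infty'$ vanishes at the wall, is bounded, and is therefore equal to $3h\chi_\infty$. Since $m_\infty-m_b=O(y^{-3})$,

$$
\chi_s(h)=\frac1{3h}\Big[y\,(m_\infty-m_b)\Big]_0^\infty=-\frac{A}{3h}.\tag{4.1}
$$

Put $\theta=h/gL$. For fixed $\theta\ne0,1$ and $x_g\to\infty$, Theorem 1 becomes

$$
\frac{\chi}{L^2}=\frac{\theta^{1/3}+(1-\theta)^{1/3}}{2^{1/3}\,x_g^{2/3}}+\frac{A}{3x_g}\left(\frac1{1-\theta}-\frac1\theta\right)+O(x_g^{-4/3}).\tag{4.2}
$$

To this order the van der Waals forces enter only through $A$.

**Theorem 2.** *At $\tau=0$ and as $x_g\to\infty$,*

$$
\max_h\chi=\left(2^{1/3}+o(1)\right)(gL)^{-2/3},\tag{4.3}
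$$

*and every maximizing field is $h=(\frac12+o(1))gL$.*

*Proof.* Take $g=1$. Then

$$
L\chi=\sup_\varphi\frac{(\int\varphi)^2}{Q(\varphi)},\qquad Q(\varphi)=\int(\varphi'^2+6m^2\varphi^2).
$$

Let $\mathcal E$ be the set of points within distance $R$ of a wall or of the point $z=h$. Its measure is at most $4R$. Given $\epsilon>0$, the bound (A1) with $r=1$ provides an $R$, independent of $h$ and $L$, such that $6m^2\ge1$ and $6m^2\ge(1-\epsilon)/\chi_b(f_0)$ outside $\mathcal E$.

Every interval of length $4R+1$ in the film then contains a point where $\varphi^2\le Q$. Hence $|\varphi|\le C_\epsilon Q^{1/2}$ everywhere. We use this bound on $\mathcal E$ and the Schwarz inequality outside it:

$$
(L\chi)^{1/2}\le\left\{\frac{(L/2)^{1/3}}{1-\epsilon}\left[\theta^{1/3}+(1-\theta)^{1/3}\right]\right\}^{1/2}+C_\epsilon'\qquad\text{for all }\theta .
$$

The square bracket has its only global maximum, $2^{2/3}$, at $\theta=\frac12$, and it tends to zero as $|\theta|\to\infty$. Equation (4.2) at $\theta=\frac12$ supplies the matching lower bound. ∎

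Without gravity the maximum grows as $L^2$. With gravity it eventually decreases with the thickness.

## V. The phase transitions of the film for $T<T_c$

**Theorem 3.** *For every $L>0$ and $g\ge0$ there is a highest temperature $\tau_{c,L}$ at which singular points occur. Each singular point $(\tau_{c,L},h_{c,L})$ is critical: $\chi$ is finite for $\tau>\tau_{c,L}$ and unbounded as the point is approached from that region. There are constants $0<c<C$, depending only on $w$, such that*

$$
c\,(g^{1/2}+L^{-2})\le-\tau_{c,L}\le C\,(g^{1/2}+L^{-2}),\tag{5.1}
$$

$$
c\,(g^{3/4}+L^{-3})\le gL-h_{c,L}\le C\,(g^{3/4}+L^{-3}).\tag{5.2}
$$

*Moreover, every singular point, at any temperature, satisfies*

$$
0<gL-h\le C|\tau|^{3/2}.\tag{5.3}
$$

For bounded $x_g$ these estimates are consistent with (1.1). For fixed $g>0$ and $L\to\infty$ they contradict it. The critical temperature stays a finite distance below $T_c$, and $h_{c,L}/gL$ tends to $1$ instead of $\frac12$. By (5.3), a transition can occur only when the fluid *at the upper wall* is close to bulk coexistence.

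Well below the critical point, the condensation transition can be located asymptotically exactly.

**Theorem 4.** *Let $-\tau/(g^{1/2}+L^{-2})\to\infty$. There is exactly one field $h_K$ at which a minimizer with $\min m>0$ coexists with one with $\min m<0$. Only the first kind occurs for $h>h_K$, and only the second for $h<h_K$. With $d=(4|\tau|/3g)^{1/2}$,*

$$
gL-h_K=(1+o(1))\times
\begin{cases}
\dfrac{2|\tau|}{3L}+\dfrac{gL}{2}, & L\le d,\\[2mm]
gd, & L\ge d .
\end{cases}\tag{5.4}
$$

Both theorems are proved in Appendix C. The first line of (5.4) is the Kelvin equation, referred to the middle of the film. The length $d$ is twice the capillary length, familiar as the thickness of a nonwetting puddle [12]. For $L>d$ the energy balance is that of a vapor layer of thickness $d$ under the upper wall, and the lower wall drops out.

## VI. Discussion and concluding remarks

A thick film has two distinct features. The broad maximum of $\chi$ at $T_c$ is hydrostatic and occurs when the critical layer is in the middle of the film. The true singularities occur when that layer, or the interface, is near the upper wall. Their distance from $T_c$ is limited by the gravitational length $g^{-1/4}$ of [4].

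For orientation we convert the $^3$He parameters of [1]. These are $c_2^{nn}K_c\simeq0.198$, a quartic coupling $1.68$, a gravity constant $0.527\times10^{-12}$ per layer, and $h_{w,s}=4$. They give $g\simeq1.2\times10^{-12}$, $g^{-1/4}\simeq950$ layers and $A\simeq2.3$. Films of 1000 and 8000 layers thus have $x_g\simeq1$ and $x_g\simeq5000$, in line with their classification in [1] as thin and thick. The saturated shift of the reduced temperature is a numerical factor times $2\times10^{-7}$. The comparison is only indicative, since the computations in [1] use a lattice, a nonlocal fluid–fluid coupling and a substrate exponent 3.5.

Our results concern the mean-field model (2.1). We have not determined the best constants in (5.1) and (5.2), shown that $\tau_{c,L}$ converges as $L\to\infty$, or proved that the singular set is a single curve. For real fluids, scaling suggests a saturated shift proportional to $g^{1/(\Delta+\nu)}$. This remains a conjecture.

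## Appendix A: General properties of the profiles

We use the notation

$$
q[a,b]=\frac{W'(b)-W'(a)}{b-a}=\tau+2(a^2+ab+b^2)\ge\tau+\tfrac32a^2 .
$$

The constants $c$ and $C$ may change from line to line.

### 1. Bounds

Suppose $[z-r,z+r]$ lies inside the film and $f_-\le f\le f_+$ there. Then

$$
(f_-/2)^{1/3}-2|\tau|^{1/2}-\frac5r\le m(z)\le(f_+/2)^{1/3}+2|\tau|^{1/2}+\frac5r .\tag{A1}
$$

To prove this we use a Keller–Osserman barrier [13], $p(s)=2|\tau|^{1/2}+5r/(r^2-s^2)$, which satisfies $p''\le p^3/3$. For any real $x$, put $t=x+p/2$. Since $p^2\ge4|\tau|$,

$$
W'(x+p)-2x^3=6pt^2+\tfrac12p^3+\tau(t+\tfrac12p)\ge\left(\tfrac12-\tfrac1{384}-\tfrac18\right)p^3\ge\tfrac13p^3 .
$$

Let $x$ be the maximum of $m(z+s)-p(s)$. Where it is attained, $W'(x+p)=f+m''\le f_++p^3/3$. Hence $2x^3\le f_+$, which gives the upper bound. The lower bound follows from $m\to-m$.

Near a wall, $e=m-A/y$ satisfies $-e''+q[A/y,m]\,e=O(1/y)$, and $q\ge y^{-2}$ for small $y$. Comparison with $\pm Cy$, using (A1) at the inner end, gives $e=O(y)$. The equation then gives $e''=O(1/y)$, and interpolation gives $e'=O(1)$. Thus

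$$
m=\frac Ay+O(y),\qquad \frac{dm}{dy}=-\frac A{y^2}+O(1),\qquad m''=\frac{2A}{y^3}+O(y^{-1}).\tag{A2}
$$

These estimates are uniform for bounded $\tau,h,k,1/L$. The same barrier shows that a solution of $-v''+qv=O(1)$ which vanishes at the wall is $O(y)$.

It follows that sequences of minimizers with bounded parameters have subsequences converging locally in $C^1$. The limits are *local minimizers*, meaning that no compactly supported variation lowers their free energy. At fixed $L$ the convergence holds in $H^1_0$, and the limits are minimizers. Together with the implicit function theorem, this shows that the regular points form an open set on which $m$ is analytic in $(\tau,h)$.

### 2. Ordering and singular points

Let $m_1,m_2$ be minimizers at fields $h_1\le h_2$. Then

$$
F_{h_1}[\min(m_1,m_2)]+F_{h_2}[\max(m_1,m_2)]=F_{h_1}[m_1]+F_{h_2}[m_2]-(h_2-h_1)\int(m_1-m_2)_+ .
$$

If $h_1<h_2$, this forces $m_1\le m_2$. If $h_1=h_2$, the minimum and maximum are also minimizers, and hence smooth. The two profiles can then meet only tangentially, in which case they coincide. Distinct coexisting profiles are therefore strictly ordered.

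At a singular point there are consequently minimizers $m_1\le m_2$ and a function $v>0$, vanishing at both walls, with

$$
-v''+q[m_1,m_2]\,v=0 .\tag{A3}
$$

Either $v\propto m_2-m_1$, or $m_1=m_2$ and $v$ is the zero mode of $\mathcal L$. Subtracting the two force balances, or linearizing, gives

$$
\Theta_v'=f'v,\qquad \Theta_v=\tfrac12(m_1'+m_2')v'-\left[\frac{W(m_2)-W(m_1)}{m_2-m_1}-f\right]v .\tag{A4}
$$

The quotient is read as $W'(m_1)$ when $m_1=m_2$.

Close to the lower wall we have $m_i'<0$ by (A2), and $v'>0$ because $v$ is convex there. The square bracket is at least $W'(m_1)-f=m_1''>0$. Hence

$$
\Theta_v<0\quad\text{near }z=0 .\tag{A5}
$$

## Appendix B: Response of a thick film

We prove Theorem 1. Choose $\delta<1/10$ so that $f_0$ does not vanish within distance $5\delta L$ of either wall. We describe the lower wall; the upper one is treated in the same way, with $k$ in place of $h$. Write $B(y)=m_b(f_0)$ and $B_0=m_b(h)$.

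### 1. Local limits

A bounded local minimizer on $\mathbb R$, in a constant nonzero field, equals $m_b$. Indeed, comparison with $m_b$ on long intervals shows that its excess energy is finite. It therefore approaches $m_b$ along sequences tending to $\pm\infty$. Repeating the comparison between such points shows that the excess energy is zero.

By compactness, for each $\epsilon>0$ there is thus an $R$ such that, for large $L$, all minimizers obey

$$
|m-B|<\epsilon\qquad(R\le y\le4\delta L).\tag{B1}
$$

We choose $\epsilon$ and $\kappa>0$ so that $W''\ge\kappa^2$ within $2\epsilon$ of the range of $B$ on this interval. We also take $R\ge5/\kappa$.

At the wall, any limit $m_\infty$ is a local minimizer for the field $h+wy^{-3}$. It satisfies (A2) and tends to $B_0$ at infinity. Its operator $\mathcal L_\infty$ is nonnegative. We need three further facts.

*(a) $m_\infty'<0$.* Suppose $m_\infty'>0$ on a maximal interval, and let $\varphi$ be $m_\infty'$ restricted to it. Since $\mathcal L_\infty m_\infty'=-3wy^{-4}$, integration by parts gives $\langle\varphi,\mathcal L_\infty\varphi\rangle\le0$. On an unbounded interval the same integration shows that $\varphi\in H^1$, because $m_\infty',m_\infty''\to0$ and $W''(B_0)>0$. Nonnegativity then forces $\mathcal L_\infty\varphi=0$. As $\varphi$ vanishes near the wall, it vanishes identically, a contradiction. So $m_\infty'\le0$, and the strong maximum principle makes the inequality strict.

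*(b) $m_\infty$ is unique.* We use the sliding method [14]. For two such profiles and $s>0$, put $d_s(y)=m_1(y-s)-m_2(y)$ on $y>s$. It satisfies $-d_s''+qd_s\ge0$, diverges at $y=s$, and vanishes at infinity. It has no negative minimum at $y\ge R$, since both values would then lie in $[B_0,B_0+\epsilon]$, where $q>0$. Hence $d_s\ge0$ for $s\ge R$.

Whenever $d_s\ge0$, the strong maximum principle gives $d_s>0$. Positivity on $y\le R$ then persists for nearby $s$, and so does $d_s\ge0$. The inequality thus holds for all $s>0$. This gives $m_1\ge m_2$, and by symmetry $m_1=m_2$.

*(c) A bounded solution of $\mathcal L_\infty\psi=0$ with $\psi(0)=0$ is zero.* Such a solution decays exponentially at infinity. Put $U=-m_\infty'>0$ and suppose $\psi>0$ on a maximal interval. There

$$(\psi'U-\psi U')'=3wy^{-4}\psi\ge0 ,$$

and $\psi'U-\psi U'\le0$ at the right end. So $\psi/U$ is nonincreasing. It starts from zero, a contradiction. The same argument applies to $-\psi$.

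### 2. An estimate near the wall

Let $q=q[m_1,m_2]$, where each $m_i$ is a minimizer or $m_\infty$. Let $\delta L\le Y\le4\delta L$. If $v(0)=0$ and $|-v''+qv|\le a_0+a_1y$ on $(0,Y)$, then for large $L$

$$
|v(y)|\le C\left[a_0+a_1(1+y)+|v(Y)|e^{-\kappa(Y-y)}\right].\tag{B2}
$$

On $[R,Y]$ we have $q\ge\kappa^2$, so the maximum principle gives

$$
|v|\le\frac{a_0+a_1y}{\kappa^2}+|v(R)|e^{-\kappa(y-R)}+|v(Y)|e^{-\kappa(Y-y)} .
$$

It remains to bound $N=\max_{[0,R]}|v|$ by $C(a_0+a_1+|v(Y)|e^{-\kappa Y})$. If this failed along a sequence, $v/N$ would have a bounded limit solving $\mathcal L_\infty\psi=0$. The barrier $Cy$ ensures that the limit vanishes at the wall and is not identically zero. This contradicts (c).

### 3. Regularity and boundedness

Put $z_1=\delta L$ and $z_2=L-\delta L$. On $[z_1,z_2]$ we have $-f'=g[1+O(L^{-3})]$.

Suppose the point is singular. Take $v$ from (A3) and put $S=\int_{z_1}^{z_2}v>0$. At each wall there is a $Y\in[2\delta L,3\delta L]$ with $v(Y)\le S/\delta L$. By (B2), $v\le CSe^{-cL}$ for $y\le3\delta L/2$. By (A3), $v'$ obeys the same bound at $z_1$ and $z_2$. Integrating (A4) gives $gS/2\le CSe^{-cL}$, which is impossible for large $L$. The point is therefore regular.

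Now repeat the argument with $\chi_l$ in place of $v$, using (3.1). It gives $\chi_l\le C+CSe^{-cL}$ for $y\le3\delta L/2$, and $gS/2\le C+CSe^{-cL}$. Hence $S=O(L)$, and

$$
\chi_l\le C\qquad(y\le3\delta L/2).
$$

A limit of $\chi_l$ is a bounded solution of $\mathcal L_\infty\chi_\infty=1$ that is $O(y)$ at the wall. It is unique by (c), and this defines $\chi_\infty$.

Apply (B2) to $m-m_\infty$, whose source is $O(y/L+L^{-3})$. Then apply it to $\chi_l-\chi_\infty$, whose source is $-6(m^2-m_\infty^2)\chi_\infty$. We obtain

$$
|m-m_\infty|+|\chi_l-\chi_\infty|\le C(1+y)/L\qquad(y\le\delta L+1).\tag{B3}
$$

The first of these bounds holds up to $y=3\delta L$, as is needed to derive the second.

### 4. Evaluation

For $y\ge R$, put $\eta=m-B$ and $\psi=\chi_l-\chi_b(f_0)$. They satisfy

$$
-\eta''+W'(B+\eta)-W'(B)=wy^{-3}+O(L^{-2}),
$$

$$
-\psi''+W''(B+\eta)\,\psi=-\frac{W''(B+\eta)-W''(B)}{W''(B)}+O(L^{-2}).
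$$

The functions $\eta_\infty=m_\infty-B_0$ and $\psi_\infty=\chi_\infty-\chi_b(h)$ satisfy the same equations with $B_0$ in place of $B$ and no error terms.

For $y\ge5/\kappa$ and $j=2,3$ we have $(-d^2/dy^2+\kappa^2)y^{-j}\ge\frac12\kappa^2y^{-j}$. Comparison therefore gives $\eta_\infty,\psi_\infty=O(y^{-3})$. In particular, (2.6) converges.

Now subtract the two sets of equations. Since $B-B_0=O(y/L)$, the source for $\eta-\eta_\infty$ is $O(L^{-2}+L^{-1}y^{-2})$. Its value at $y=R$ is $O(1/L)$ by (B3), and the influence of the far end $y=4\delta L$ is exponentially small on $y\le3\delta L$. Comparison bounds $\eta-\eta_\infty$ there by a multiple of the source. The source for $\psi-\psi_\infty$ is then of the same order, and we repeat the comparison on $[R,3\delta L/2]$. The result is

$$
|\eta-\eta_\infty|+|\psi-\psi_\infty|\le C\left(L^{-2}+L^{-1}y^{-2}\right)\qquad(R\le y\le\delta L+1).\tag{B4}
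$$

Equations (B3) and (B4) give

$$
\int_0^{z_1}\chi_l\,dz=\frac{m_b(h)-m_b(f_0(z_1))}{g}+\chi_s(h)+O(L^{-1}).
$$

The analogous formula holds on $[z_2,L]$.

Within unit distance of $z_1$ and $z_2$, the functions $\eta,\psi$ are $O(L^{-2})$. By their equations, so are their second derivatives, and hence their first. Thus $m'$ and $\chi_l'$ are $O(1/L)$, $m''=O(L^{-2})$, and $\Theta=m_b(f_0)+O(L^{-2})$ at both points. The sum rule (3.1) yields

$$
\int_{z_1}^{z_2}\chi_l\,dz=\frac{m_b(f_0(z_1))-m_b(f_0(z_2))}{g}+O(L^{-1}).
$$

Adding the three integrals proves (3.2). ∎

## Appendix C: Location of the phase transitions

Singular points have $\tau<0$, so we choose units in which $\tau=-2$. Then $W=\frac12(1-m^2)^2$ up to a constant, and the interface $\tanh z$ has tension $\sigma=4/3$. All constants depend only on $w$.

### 1. Necessary conditions for a singularity

Normalize $v$ in (A3) so that $\max v=v(z_*)=1$. Since $v''\ge-2v$, Sturm comparison gives

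$$v(z)\ge\cos[\sqrt2\,(z-z_*)]\qquad\text{for }|z-z_*|<\pi/\sqrt8 .$$

This interval must lie in the film, so $L>2$. On $J=[z_*-1,z_*+1]$ we have $v\ge1/7$ and $V\le C$.

Test (A3) with a fixed smooth cutoff $\zeta\ge0$, supported in $J$ and equal to 1 for $|z-z_*|\le\frac12$. This gives $\int\zeta(q+2)v=\int(\zeta''+2\zeta)v\le C$. Since $q+2\ge\frac32m_1^2$,

$$\int_{|z-z_*|\le1/2}m_1^2\,dz\le C .$$

On one of the two intervals $z_*\pm[\frac14,\frac12]$, the field $f_0$ has one sign and $|f_0|\ge|f_0(z_*)|+g/4$. If this quantity were large, (A1) would make $|m_1|$ large on the middle half of that interval. Hence

$$
L>2,\qquad |f_0(z_*)|+g\le C_0 .\tag{C1}
$$

In general units this implies $-\tau\ge c(g^{1/2}+L^{-2})$.

Next we show that $k\ge-C$. For $g=0$ this is contained in (C1). Let $g>0$, and suppose $k<-4K$ with $K\ge2C_0$ large. Define $z'$ by $f_0(z')=-2K$. The interval $|z-z'|\le K/g$ lies above $J$ and at distance at least $K/g\ge2$ from the upper wall.

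On this interval (A1) gives $-CK^{1/3}\le m_i\le-cK^{1/3}$, so $1\le q\le CK^{2/3}$. Comparison with $\cosh(z-z')$ gives $v\le Ce^{-K/g}$ for $|z-z'|\le1$. The equations for $v$ and $m_i$ give $|v'(z')|\le CK^{2/3}e^{-K/g}$ and $|m_i'(z')|\le CK$. Therefore

$$|\Theta_v(z')|\le CK^2e^{-K/g}.$$

On the other hand, on $(0,z')$ we have $f'\le-g+3w(g/2K)^4\le-g/2$. Equations (A4) and (A5) then give

$$\Theta_v(z')\le-\frac g2\int_Jv\,dz\le-cg .$$

Thus $cg\le CK^2e^{-K/g}\le6Cg^3/K$. Since $g\le C_0$, this bounds $K$. We have proved the upper bound in (5.3).

### 2. An energy inequality

From now on $y=L-z$, so $f\ge k+gy$. Define

$$
p=\max(0,-k-gy),\qquad P=\int_0^Lp\,dy,\qquad E=\int_{m<1}\left[\tfrac12m'^2+\tfrac12(1-m^2)^2\right]dy .
$$

Comparing a minimizer $m$ with $\max(m,1)$ gives $E\le\int p\,(1-m)_+$.

Put $\underline m=\min m$ and $\Sigma(a)=\int_{\min(a,1)}^1|1-s^2|\,ds$, so that $\Sigma(-1)=\sigma$. The profile descends to $\underline m$ and returns. The Modica–Mortola inequality [15], $\frac12m'^2+\frac12(1-m^2)^2\ge|m'||1-m^2|$, therefore gives $E\ge2\Sigma(\underline m)$.

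For $0<\epsilon<1$ and $m<1$ we have

$$1-m\le2\cdot\mathbf 1_{\{m<-1+\epsilon\}}+\epsilon^{-1}|1-m^2| .$$

Also $\int p^2\le|k|P$. The Schwarz inequality now yields

$$
2\Sigma(\underline m)\le E\le2P\,\mathbf 1_{\{\underline m<-1+\epsilon\}}+\epsilon^{-1}(2|k|PE)^{1/2}.\tag{C2}
$$

If $k\ge0$, or if $|k|\le1$ and $P$ is below an absolute constant, every minimizer has $\underline m>3/4$. Then $q>0$, so (A3) is impossible and the point is regular. In particular, (5.3) is proved.

### 3. Proof of Theorem 4

In our units the hypothesis is $g\to0$ and $L\to\infty$. Define

$$
\Lambda=\min_{0<Y\le L}\left(\frac\sigma Y+\frac{gY}2\right).
$$

The minimum is attained at $D=\min(L,d)$, and $D\to\infty$. One has $\sigma\le\Lambda D\le2\sigma$. Equation (5.4) states that the transition occurs at $k=-(1+o(1))\Lambda$.

Put $k=-\alpha\Lambda$ with $0\le\alpha\le2$. Then $P=\max_{0\le Y\le L}(\alpha\Lambda Y-gY^2/2)$. This is convex in $\alpha$, vanishes at $\alpha=0$, equals $\sigma$ at $\alpha=1$, and is at most $4\sigma$. Hence $|k|P\to0$, and $E$ is bounded.

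Since $\epsilon$ is arbitrary, (C2) leaves two possibilities, uniformly in $\alpha$:

- a *liquid-like* minimizer, with $\underline m\ge1-o(1)$;
- a *gas-like* minimizer, with $\underline m\le-1+o(1)$.

The second requires $P\ge\sigma-o(1)$. As $P\le\alpha\sigma$ for $\alpha\le1$, it requires $\alpha\ge1-o(1)$.

Conversely, fix $\epsilon>0$, let $1+\epsilon\le\alpha\le2$, and suppose $m$ is liquid-like. For small fixed $\delta$, consider the slab $I=\{\delta D\le y\le(1-\delta)D\}$. There $f\to0$ uniformly, $\int_I|f|$ is bounded, and $\int_IV\to0$.

Moreover $m\to1$ uniformly on $I$. Indeed, any limit of its translates is a bounded solution of $m''=2m^3-2m$ with $m\ge1$. Such a solution is convex, and therefore equals 1.

Replace $m$ on $I$ by $-1$, joined to $m$ at both ends by truncated $\tanh$ profiles of large fixed width. The free energy changes by at most

$$
2\sigma+2\int_0^D(k+gy)\,dy+O(\delta)+o(1)=-2(\alpha-1)\Lambda D+O(\delta)+o(1).
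$$

This is negative for small $\delta$, because $(\alpha-1)\Lambda D\ge\epsilon\sigma$. So a liquid-like minimizer requires $\alpha\le1+o(1)$.

The two sets of $\alpha\in[0,2]$ admitting a liquid-like or a gas-like minimizer are nonempty and cover the interval. They are closed by compactness. They must therefore intersect, at $\alpha=1+o(1)$. The ordering of minimizers in $h$ shows that this coexistence field is unique on the whole real axis, and it gives the statements for $h>h_K$ and $h<h_K$. ∎

### 4. Proof of Theorem 3

By Theorem 4, singular points exist whenever $-\tau\ge C(g^{1/2}+L^{-2})$. The singular set is closed, and by (5.3) it is bounded in $h$ for bounded $\tau$. Hence $\tau_{c,L}$ exists and is attained. Together with (C1), this proves (5.1). The upper bound in (5.2) follows from (5.3).

For the lower bound, take units in which $\tau_{c,L}=-2$. By (5.1), either $g\ge c$ or $L\le C$. For $|k|\le1$ it follows that

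$$P\le\min(|k|L,\,k^2/2g)\le C|k| .$$

By the remark after (C2), the point would be regular if $|k|$ were small. Thus $|k|\ge c|\tau_{c,L}|^{3/2}$ in general units, which is the lower bound in (5.2).

Finally, suppose that $\chi$ were bounded near $(\tau_{c,L},h_{c,L})$ in the region $\tau>\tau_{c,L}$. The minimum of $F$ is continuous in $(\tau,h)$ and concave in $h$, with second derivative $-L\chi$ in that region. It would then be differentiable in $h$ at the limit point.

All minimizers at that point would have the same $\int u$, and by strict ordering there would be only one. Since the point is singular, this minimizer has a zero mode $v>0$. The minimizers at nearby regular points converge to it, so $\langle v,\mathcal Lv\rangle\to0$ by (A2) and dominated convergence. But then

$$
L\chi\ge\frac{(\int v)^2}{\langle v,\mathcal Lv\rangle}\to\infty,
$$

a contradiction. ∎
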